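\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\SI}{\mathbb{S}^1}
\newcommand{\A}{\mathsf{A}}
\newcommand{\cSO}{\mathcal{S}(\Omega)}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Graph}{\mathsf{Graph}}

\title[Affine skew products without invariant curves]{Affine
quasiperiodically forced skew products without invariant curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37C55, 37C70}
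\keywords{Quasiperiodic forcing, invariant curves, pseudo-curves}

\begin{document}

\begin{abstract}
Alsed\`a, Ma\~nosas and Morales \cite{AMM} found a quasiperiodically
forced map of the cylinder, monotone on the fibres, which exchanges the
two boundary circles and has no invariant curve. Their map preserves a
connected pseudo-curve that contains no arc of a curve.

We give short proofs of these results, for every irrational rotation, by
using fibre maps that are affine in a suitable coordinate. One Fourier
series gives a map without invariant curves. The example with the
pseudo-curve is also given by explicit series, and it is a homeomorphism.
\end{abstract}
\maketitle

\section{Introduction}

Let $\SI=\R/\Z$, let $\I$ be a non-degenerate compact interval and fix an
arbitrary irrational number $\omega$. This note is about the class $\cSO$
of continuous self-maps of the cylinder $\Omega=\SI\times\I$ that can be
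written as
\[
  T(\theta,x)=\bigl(\theta+\omega,\,f(\theta,x)\bigr).
\]
The maps $f(\theta,\cdot)$ are the \emph{fibre maps} of $T$. A \emph{curve}
is the graph of a continuous function $\SI\to\I$, and a set $B$ is
\emph{invariant} when $T(B)\subset B$. Since a continuous self-map of $\I$
always has a fixed point, one is led to ask: \emph{must a map from $\cSO$
leave some curve invariant?}

Fabbri, J\"ager, Johnson and Keller \cite{FJJK} proved a
Sharkovski\u{\i} Theorem for $\cSO$ in which the role of points is played
by \emph{strips}. These are compact sets that meet every fibre, and meet a
residual set of fibres in intervals, possibly degenerate. Hric and J\"ager
\cite[Proposition~6.2]{HJ} showed that strips cannot be replaced by curves:
there is a map with a curve of period three and no invariant curve.
Alsed\`a, Ma\~nosas and Morales proved that period two does not force an
invariant curve either, even for monotone fibre maps.

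\begin{MainTheorem}[\cite{AMM}]\label{ThA}
Some map $T\in\cSO$ has non-increasing fibre maps, exchanges the two
boundary circles of $\Omega$ (which are therefore curves of period two),
and has no invariant curve.
\end{MainTheorem}

They deduce this from a more precise theorem \cite[Section~7]{AMM}, which
describes an invariant set that takes the place of the missing curve. Its
statement uses the following notions.

\begin{definition}[\cite{AMM}]
A \emph{pseudo-curve} is the closure in $\Omega$ of the graph of a
continuous function $G\to\I$, where $G\subset\SI$ is residual. By an
\emph{arc of a curve} we mean the graph of a continuous function $J\to\I$,
where $J\subset\SI$ is a non-degenerate arc.
\end{definition}

The next result is that theorem, with the additional conclusion that the
map is invertible. (Some fibre maps in \cite{AMM} are constant on
intervals.)

\begin{MainTheorem}\label{ThB}
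There are a homeomorphism $T\in\cSO$ and a connected pseudo-curve
$\A\subset\Omega$ such that:
\begin{enumerate}[(a)]
\item the fibre maps of $T$ are strictly decreasing, and $T$ exchanges the
      two boundary circles of $\Omega$;
\item $T(\A)=\A$, and $\A$ contains no arc of a curve;
\item $T$ has no invariant curve.
\end{enumerate}
\end{MainTheorem}

Our purpose is to give simple, self-contained proofs of both theorems. In
\cite{AMM} the pseudo-curve is built inductively from nested boxes, and the
map is the limit of a second inductive construction. The closest
alternative is the method of \cite{HJ}, derived from \cite{BCJL} and stated
for increasing fibre maps. It blows up an orbit by means of a family of
measures on the fibres, defines the new map on a dense set, and extends it
through a uniform continuity estimate. Here we regard $\I$ as the extended
real line and take \emph{affine} fibre maps $y\mapsto a(\theta)y+b(\theta)$.
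The coefficients are given by uniformly convergent series of continuous
functions, so neither an induction nor such an estimate is needed.

Several ingredients are borrowed. The proof of Theorem~\ref{ThA} is the
classical small divisor example of a cohomological equation without
continuous solutions (see \cite{Fur} or \cite[Section~12.6]{KH}), with one
sign changed. For Theorem~\ref{ThB} we follow \cite{AMM} in placing a
singularity of type $\sin(1/\theta)$ over each point of one orbit. Minimal
continua of this kind go back to an example of F.~B.~Jones
\cite[Chapter~14]{GH}; see also \cite{BCL}. Giving summable lengths to the
points of an orbit is Denjoy's idea, also used in \cite{BCJL,HJ}. The slope
$a$ in Lemma~\ref{weights} is a variant of the cocycle of Fr\k{a}czek and
Lema\'nczyk \cite[Section~2]{FL}, who extended an example of Besicovitch
\cite{Bes}. In continuous time, Johnson \cite{Joh} showed that a scalar
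affine almost periodic equation may have bounded solutions but no almost
periodic one. What shortens the proof of Theorem~\ref{ThB} is the
observation that this slope cancels the singularities term by term; see
\eqref{defb}.

Section~\ref{prelim} contains the notation and a lemma on affine skew
products, and Section~\ref{proofA} proves Theorem~\ref{ThA}.
Theorem~\ref{ThB} is then obtained in two steps, which do not depend on
Section~\ref{proofA}: we construct the pseudo-curve in
Section~\ref{pseudocurve} and the map in Section~\ref{proofB}.

\section{Definitions and a preliminary result}\label{prelim}

In this section we choose the coordinate on the fibres and write down the
equation of an invariant curve.

Both theorems are unaffected by an increasing homeomorphic change of the
coordinate on $\I$. So, from now on,
\[
   \I=[-\infty,+\infty].
\]
(To return to the interval $[-2,2]$ of \cite{AMM}, put $y=\tan(\pi x/4)$.)
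We will use repeatedly that, since $2\omega$ is irrational, both the even
and the odd positive multiples of $\omega$ are dense in $\SI$.

\begin{definition}
For continuous functions $a\colon\SI\to(-\infty,0)$ and $b\colon\SI\to\R$
we define $T_{a,b}\colon\Omega\to\Omega$ by
\[
  T_{a,b}(\theta,y)=\bigl(\theta+\omega,\,a(\theta)y+b(\theta)\bigr)
  \quad\text{for }y\in\R,
  \qquad
  T_{a,b}(\theta,\pm\infty)=(\theta+\omega,\mp\infty).
\]
\end{definition}

\begin{lemma}\label{affine}
The map $T_{a,b}$ has the following properties.
\begin{enumerate}[(a)]
\item It is a homeomorphism in $\cSO$ with strictly decreasing fibre maps,
      and it exchanges the two boundary circles.
\item Each of its invariant curves is the graph of a continuous function
      $\psi\colon\SI\to\R$ such that
      \begin{equation}\label{inv}
         \psi(\theta+\omega)=a(\theta)\psi(\theta)+b(\theta)
         \qquad\text{for every }\theta\in\SI.
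      \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\max a<0$ and $b$ is bounded,
$a(\theta)y+b(\theta)\to\mp\infty$ uniformly in $\theta$ as
$y\to\pm\infty$. Hence $T_{a,b}$ is a continuous bijection of the compact
cylinder, and so a homeomorphism. The rest is clear.

(b) Let the graph of a continuous function $\psi\colon\SI\to\I$ be
invariant. If some $\psi(\theta)$ were infinite, the values
$\psi(\theta+n\omega)$, $n\ge0$, would alternate between $+\infty$ and
$-\infty$. Then $\psi$ would take each of these values on a dense set,
which is impossible. Thus $\psi$ is real valued, and \eqref{inv} expresses
the invariance.
\end{proof}

\section{A skew product with slope $-1$. Proof of Theorem~\ref{ThA}}
\label{proofA}

Here we take $a=-1$ and choose $b$ so that \eqref{inv} has no continuous
solution.

\begin{proof}[Proof of Theorem~\ref{ThA}]
Choose integers $0<p_1<p_2<\cdots$ with $p_k\omega$ so close to $1/2$ in
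$\SI$ that $\lambda_k:=1+e^{2\pi ip_k\omega}$ satisfies
$\abs{\lambda_k}\le2^{-k}$. As $\omega$ is irrational, $\lambda_k\ne0$. The
function
\[
   b(\theta):=2\operatorname{Re}\sum_{k\ge1}\lambda_k e^{2\pi ip_k\theta}
\]
is continuous, and its $p_k$-th Fourier coefficient is $\lambda_k$. Suppose
that a continuous function $\psi\colon\SI\to\R$ satisfies
$\psi(\theta+\omega)+\psi(\theta)=b(\theta)$. Comparing Fourier
coefficients gives $\lambda_k\widehat\psi(p_k)=\lambda_k$. So
$\widehat\psi(p_k)=1$ for every $k$, which contradicts Bessel's inequality.
By Lemma~\ref{affine}, $T=T_{-1,b}$ has all the required properties.
\end{proof}

\section{Construction of the pseudo-curve}\label{pseudocurve}

The goal of this section is to define the set $\A$ of Theorem~\ref{ThB}. It
will contain a vertical segment of length $2\abs{c_n}$ over each point
$n\omega$. We first choose the numbers $c_n$, together with a slope that
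takes each of them to the next.

\begin{lemma}\label{weights}
There are a continuous function $a\colon\SI\to(-\infty,0)$ and non-zero
real numbers $c_n$, $n\in\Z$, such that
\[
   \sum_{n\in\Z}\abs{c_n}<\infty
   \qquad\text{and}\qquad
   c_{n+1}=a(n\omega)\,c_n\quad\text{for every }n\in\Z.
\]
\end{lemma}

\begin{proof}
Let $\norm{\theta}$ denote the distance from $\theta$ to $0$ in $\SI$. By
density, for each $k\ge1$ there is an integer $q_k$ with
$\frac1{4k^2}\le\norm{q_k\omega}\le\frac1{2k^2}$. Set
\begin{align*}
  a(\theta)&:=-\exp\Bigl(\,\sum_{k\ge1}
       \bigl(\norm{q_k\theta}-\norm{q_k\theta+q_k\omega}\bigr)\Bigr),\\
  c_n&:=(-1)^n\exp\Bigl(-\sum_{k\ge1}\norm{nq_k\omega}\Bigr).
\end{align*}
By the triangle inequality, the $k$-th terms of these series are bounded in
absolute value by $\norm{q_k\omega}$ and $\abs{n}\,\norm{q_k\omega}$,
respectively. Hence $a$ is continuous and negative, and $c_n\ne0$. Putting
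$\theta=n\omega$ gives $a(n\omega)=c_{n+1}/c_n$.

Now let $n\ne0$ and $m:=\lceil\sqrt{\abs{n}}\,\rceil\le2\sqrt{\abs{n}}$.
For $k\ge m$ we have $\abs{n}\,\norm{q_k\omega}\le1/2$, and therefore
$\norm{nq_k\omega}=\abs{n}\,\norm{q_k\omega}$. Consequently,
\[
  \sum_{k\ge1}\norm{nq_k\omega}\ge\sum_{k\ge m}\frac{\abs{n}}{4k^2}
     \ge\frac{\abs{n}}{4m}\ge\frac{\sqrt{\abs{n}}}{8}.
\]
Thus $\abs{c_n}\le e^{-\sqrt{\abs{n}}/8}$, which is summable.
\end{proof}

We keep this function $a$ and these numbers $c_n$ for the rest of the
paper.

\begin{definition}
Define $\phi\colon\SI\to[-1,1]$ by $\phi(\theta):=\sin(1/\norm{\theta})$
for $\theta\ne0$, and $\phi(0):=0$. Set
\[
  \gamma(\theta):=\sum_{n\in\Z}c_n\,\phi(\theta-n\omega),\qquad
  G:=\SI\setminus\{n\omega:n\in\Z\},\qquad
  \A:=\overline{\Graph(\gamma|_G)}.
\]
We write $\A^\theta:=\{y\in\I:(\theta,y)\in\A\}$ for the fibres of $\A$.
\end{definition}

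The next proposition collects what we need to know about $\gamma$ and $\A$.

\begin{proposition}\label{propA}
The function $\gamma$ and the set $\A$ have the following properties.
\begin{enumerate}[(a)]
\item At every $\theta\in G$ the function $\gamma$ is continuous and
      $\A^\theta=\{\gamma(\theta)\}$. The set $\A$ is a pseudo-curve.
\item $\A^{n\omega}=\bigl[\gamma(n\omega)-\abs{c_n},\,
      \gamma(n\omega)+\abs{c_n}\bigr]$ for every $n\in\Z$.
\item $\A$ is connected and contains no arc of a curve.
\end{enumerate}
\end{proposition}

\begin{proof}
The fibre $\A^\theta$ is the set of limits of sequences $\gamma(\theta_j)$
with $\theta_j\in G$ and $\theta_j\to\theta$. The series defining $\gamma$
converges uniformly, and its $n$-th term is continuous except at $n\omega$.
This gives (a), since $G$ has countable complement and so is residual and
dense.

(b) For the same reason, $\gamma-c_n\phi(\cdot-n\omega)$ is continuous at
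$n\omega$, where its value is $\gamma(n\omega)$. On every punctured
neighbourhood of $n\omega$, the function $\phi(\cdot-n\omega)$ is
continuous and has range $[-1,1]$. As $G$ is dense, its limit values at
$n\omega$ along $G$ also fill $[-1,1]$, and (b) follows.

(c) Suppose that $\A$ is the union of two disjoint non-empty compact sets.
By (a) and (b) each fibre of $\A$ is non-empty and connected, so it lies in
exactly one of them. Their projections then split $\SI$ into two disjoint
non-empty compact sets, a contradiction.

Suppose next that $\A$ contains the graph of a continuous function $\xi$ on
a non-empty open arc $J$. By (a), $\xi=\gamma$ on $J\cap G$, and hence
$\A^\theta=\{\xi(\theta)\}$ for every $\theta\in J$. This contradicts (b),
because $J$ contains a point $n\omega$.
\end{proof}

\section{A skew product preserving the pseudo-curve.
Proof of Theorem~\ref{ThB}}\label{proofB}

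It remains to choose $b$ so that the graph of $\gamma$ is invariant.

\begin{proof}[Proof of Theorem~\ref{ThB}]
Set
\begin{equation}\label{defb}
   b(\theta):=\sum_{n\in\Z}
      c_n\bigl(a(n\omega)-a(\theta)\bigr)\,\phi(\theta-n\omega).
\end{equation}
The $n$-th term is continuous on all of $\SI$: at the only singular point
$n\omega$ of the bounded factor $\phi(\theta-n\omega)$, the factor
$a(n\omega)-a(\theta)$ tends to zero. This term is also bounded by
$2\abs{c_n}\max\abs{a}$, so $b$ is continuous. Let $T:=T_{a,b}$. Then (a)
is Lemma~\ref{affine}(a).

Next we prove (b). Since $c_na(n\omega)=c_{n+1}$,
\begin{equation}\label{gammainv}
   a(\theta)\gamma(\theta)+b(\theta)
     =\sum_{n\in\Z}c_{n+1}\,\phi(\theta-n\omega)
     =\gamma(\theta+\omega).
\end{equation}
As $G+\omega=G$, the homeomorphism $T$ maps $\Graph(\gamma|_G)$ onto
itself. Taking closures gives $T(\A)=\A$. By Proposition~\ref{propA}, $\A$
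is a connected pseudo-curve that contains no arc of a curve.

To prove (c), suppose that the graph of $\psi$ is an invariant curve, and
put $d:=\psi-\gamma$. By Lemma~\ref{affine}(b) and \eqref{gammainv}, $d$ is
real valued and $d(\theta+\omega)=a(\theta)d(\theta)$. Since $a<0$,
\[
   d(\theta)\,d(\theta+n\omega)\le0
   \qquad\text{for every $\theta\in\SI$ and every odd $n>0$.}
\]
Fix $\theta\in G$ and let $n\omega\to0$ along a sequence of odd positive
integers. As $d$ is continuous at $\theta$, we get $d(\theta)^2\le0$. So
$\psi=\gamma$ on $G$, and $\A$ is the graph of $\psi$. This contradicts
Proposition~\ref{propA}(c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM}
Ll.~Alsed\`a, F.~Ma\~nosas and L.~Morales,
\emph{A quasiperiodically forced skew-product on the cylinder without
fixed-curves}, Nonlinear Anal. \textbf{145} (2016), 199--263;
arXiv:1605.08987.

\bibitem{BCJL}
F.~B\'eguin, S.~Crovisier, T.~J\"ager and F.~Le~Roux,
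\emph{Denjoy constructions for fibered homeomorphisms of the torus},
Trans. Amer. Math. Soc. \textbf{361} (2009), 5851--5883; arXiv:0707.4373.

\bibitem{BCL}
F.~B\'eguin, S.~Crovisier and F.~Le~Roux,
\emph{Construction of curious minimal uniquely ergodic homeomorphisms on
manifolds: the Denjoy--Rees technique},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 251--308;
arXiv:math/0605438.

\bibitem{Bes}
A.~S.~Besicovitch,
\emph{A problem on topological transformations of the plane. II},
Proc. Cambridge Philos. Soc. \textbf{47} (1951), 38--45.

\bibitem{FJJK}
R.~Fabbri, T.~J\"ager, R.~Johnson and G.~Keller,
\emph{A Sharkovskii-type theorem for minimally forced interval maps},
Topol. Methods Nonlinear Anal. \textbf{26} (2005), 163--188.

\bibitem{FL}
K.~Fr\k{a}czek and M.~Lema\'nczyk,
\emph{On the Hausdorff dimension of the set of closed orbits for a
cylindrical transformation}, Nonlinearity \textbf{23} (2010), 2393--2422;
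arXiv:1006.4498.

\bibitem{Fur}
H.~Furstenberg,
\emph{Strict ergodicity and transformation of the torus},
Amer. J. Math. \textbf{83} (1961), 573--601.

\bibitem{GH}
W.~H.~Gottschalk and G.~A.~Hedlund,
\emph{Topological Dynamics},
Amer. Math. Soc. Colloq. Publ., vol.~36, 1955.

\bibitem{HJ}
R.~Hric and T.~J\"ager,
\emph{A construction of almost automorphic minimal sets},
Israel J. Math. \textbf{204} (2014), 373--395; arXiv:1302.3024.

\bibitem{Joh}
R.~A.~Johnson,
\emph{A linear, almost periodic equation with an almost automorphic
solution}, Proc. Amer. Math. Soc. \textbf{82} (1981), 199--205.

\bibitem{KH}
A.~Katok and B.~Hasselblatt,
\emph{Introduction to the Modern Theory of Dynamical Systems},
Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
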